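\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}
\title{On one-scale regularity and higher integrability\\ for a surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A suitable weak solution to the surface growth model is shown to be smooth wherever its scaled dissipation is small on a single cylinder. This lowers the bound on the box-counting dimension of the singular set from $7/6$ to $1$. We also raise the integrability exponent of the slope above $4$ under a scale-invariant bound, construct solutions with the optimal weak exponent $11/3$ for all finite-energy data, and rule out backward self-similar singularities.
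\end{abstract}

\section{Introduction}
The subject of this note is the surface growth model (SGM)
\begin{equation}\label{SGM}
v_t+v_{xxxx}=-\p_{xx}(v_x)^2 ,
\end{equation}
in which $v(x,t)$ is the height of a film deposited on a one-dimensional substrate. Its theory runs parallel to that of the 3D Navier--Stokes equations. Weak solutions were constructed by Stein and Winkler \cite{SW}, and critical spaces and blow-up criteria were studied by Bl\"omker and Romito \cite{BR09,BR12}. The local regularity theory was developed by O\.za\'nski and Robinson \cite{OR}, O\.za\'nski \cite{O}, and Burczak, O\.za\'nski and Seregin \cite{BOS}. For forced and modified equations, and for further references, see \cite{WHWZ,CLW}.

We use the two notions of solution from \cite{BOS}. The first concerns the Cauchy problem on $Q_+:=\RR\times(0,\infty)$.

\begin{definition}
An \emph{energy weak solution} with datum $v_0\in L_2(\RR)$ is a distributional solution $v\in L_\infty(0,\infty;L_2(\RR))$ of the Cauchy problem for \eqref{SGM} with $v(0)=v_0$, such that
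\[
\int_\RR v(t)^2+2\int_0^t\!\!\int_\RR v_{xx}^2\le \int_\RR v_0^2\qquad\text{for a.e. }t>0 .
\]
\end{definition}

For $z=(x,t)$ let
\[
B_r(x):=(x-r,x+r),\qquad Q_r(z):=B_r(x)\times(t-r^4,t],\qquad Q_r:=Q_r(0,0),\qquad Q:=Q_1 .
\]
The symbol $\|\cdot\|_q$ stands for the $L_q$ norm in $x$. Constants $C$ are absolute, unless a dependence is shown by a subscript.

\begin{definition}
A \emph{suitable weak solution} on $Q$ is a distributional solution $v$ of \eqref{SGM} with $v\in L_\infty(-1,0;L_2(-1,1))$ and $v_{xx}\in L_2(Q)$, such that
\begin{equation}\label{LEI}
\frac12\int_{-1}^1 v^2\phi\,(t)+\int_{-1}^t\!\int_{-1}^1 v_{xx}^2\phi\le
\int_{-1}^t\!\int_{-1}^1\Big(\frac12(\phi_t-\phi_{xxxx})v^2+2v_x^2\phi_{xx}-\frac53v_x^3\phi_x-v_x^2v\phi_{xx}\Big)
\end{equation}
for a.e.\ $t$, whenever $\phi\ge0$ is smooth and vanishes near the parabolic boundary of $Q$.
\end{definition}

The definition on other cylinders is analogous. We always take the representative of $v$ that is weakly continuous in time with values in $L_2$. An interior point of $Q$ is \emph{regular} if $v_x$ is bounded in a neighbourhood of it. By Lemma \ref{lem:lin} below, $v$ is then smooth there. The remaining interior points form the \emph{singular set} $S$.

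\subsection{Supercriticality}
The scaling $v(\lambda x,\lambda^4t)$ preserves \eqref{SGM}, and the quantities
\[
I(z,r):=\frac1{r^2}\int_{Q_r(z)}|v_x|^3,\qquad E(z,r):=\frac1r\int_{Q_r(z)}v_{xx}^2
\]
are invariant under it. The energy bounds neither of them as $r\to0$. By interpolation it gives $v_x\in L_{10/3}$, whereas the scale-invariant space is $L_5$.

The main theorem of \cite{BOS} has two parts. If $I\le M$ on all cylinders, then $v_x\in L_{(10+\delta_0)/3}$ locally, for some small $\delta_0(M)>0$. If $I$ is small on one cylinder, then $v_x$ is H\"older continuous on a smaller one, and so $v$ is smooth. Smallness of $E$ is known to suffice when it holds at \emph{all} small scales \cite{OR,CLW}. The first kind of criterion leads to the bound $7/6$ for the box-counting dimension of $S$, and the second to the bound $1$ for its Hausdorff dimension \cite{OR,BOS}.

\subsection{Results}
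Our main result strengthens both parts of the theorem of \cite{BOS}. In particular, smallness of $E$ at one scale is enough.

\begin{theorem}\label{thm:main}
Let $v$ be a suitable weak solution of \eqref{SGM} on $Q$.

\noindent (i) (higher integrability) If
\begin{equation}\label{typeI}
\sup_{Q_r(z)\subset Q}I(z,r)\le M<\infty ,
\end{equation}
then there is $\delta=\delta(M)\in(0,1)$ such that
\[
\|v_x\|_{L_{4+\delta}(Q_{1/2})}\le C_M\|v_x\|_{L_3(Q)} .
\]
(ii) ($\eps$-regularity) There is an absolute constant $\eps_0>0$ with the following property. If $0<\eps\le\eps_0$ and
\begin{equation}\label{small}
\int_Q v_{xx}^2\le\eps ,
\end{equation}
then $v$ is smooth in $Q_{1/2}$. Moreover, for some $\beta\in\RR$ and all $k\ge1$,
\begin{equation}\label{concl}
|v_x-\beta|\le C\eps^{1/3}(1+|\beta|),\qquad |\p_x^kv|\le C_k(1+|\beta|)^k\qquad\text{in }Q_{1/2}.
\end{equation}
\end{theorem}

Let $\mathcal N(A,r)$ be the least number of balls of radius $r$ needed to cover $A$, in the biparabolic metric $d(z,z'):=\max\{|x-x'|,|t-t'|^{1/4}\}$.

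\begin{corollary}\label{cor:box}
For every suitable weak solution on $Q$ and every compact subset $K$ of the interior of $Q$,
\[
\lim_{r\to0}\,r\,\mathcal N(S\cap K,r)=0 .
\]
In particular, the upper box-counting dimension of $S\cap K$, biparabolic or Euclidean, is at most $1$. Under \eqref{typeI} it is at most $1-\delta(M)$.
\end{corollary}

For the Cauchy problem one can go beyond the exponent $10/3$ without any hypothesis such as \eqref{typeI}, and the best exponent can be identified.

\begin{theorem}\label{thm:cauchy}
(i) For every $v_0\in L_2(\RR)$ there is an energy weak solution, suitable on every cylinder in $Q_+$, such that
\begin{equation}\label{weak113}
\big|\{z\in Q_+:|v_x(z)|>\lambda\}\big|\le C\|v_0\|_2^{8/3}\lambda^{-11/3}\qquad\text{for all }\lambda>0 .
\end{equation}
In particular, $v_x\in L_p(Q_+)$ for $10/3\le p<11/3$.

\noindent (ii) There is $v_0\in L_2(\RR)$ such that every energy weak solution with this datum satisfies $v_x\notin L_p((0,1)\times(0,1))$ for all $p>11/3$.
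\end{theorem}

Finally, the simplest candidates for a singular solution obeying \eqref{typeI} do not exist.

\begin{theorem}\label{thm:ss}
Let $v$ be a suitable weak solution on $Q$ such that $v_x(x,t)=\ell^{-1}U(x/\ell)$ for some $U\colon\RR\to\RR$, where $\ell=(-4t)^{1/4}$. Then $U=0$.
\end{theorem}

Some comments are in order.
\begin{itemize}
\item Small $I(0,1)$ implies small $E(0,1/2)$, by \eqref{cacc} below. In the other direction, \eqref{small} puts no restriction on $I$, as $v=\beta x$ shows. The point of Theorem \ref{thm:main}(ii) is that $\eps_0$ is independent of the mean slope $\beta$. In the Decay Lemma of \cite{BOS} the threshold depends on a bound for that slope.
\item For large $\beta$ the equation is dominated by dispersion. We treat this regime with a localised form of $\int v_x^3$, which is conserved when $v_{xxxx}$ is dropped from \eqref{SGM}. Conservation laws of this kind are known from \cite{RH,PBK}.
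\item We know of no earlier bound below $7/6$ for the box-counting dimension of $S$. For the 3D Navier--Stokes equations the bound $15/13$ was obtained recently in \cite{LCR}. A one-scale criterion in terms of the Dirichlet energy, with consequences for the Minkowski content, was given by Li and Yu \cite{LY} for the stationary equations in five dimensions.
\item Theorem \ref{thm:cauchy}(i) concerns the solution that we construct, not every suitable weak solution. The optimality in (ii) refers to integrability up to the initial time.
\item Theorem \ref{thm:ss} answers, for suitable weak solutions, the question on backward self-similar solutions raised in \cite{BR12}. It is an analogue of the results of \cite{NRS,Tsai}, and it includes logarithmically drifting solutions $v=c\log\ell+V(x/\ell)$.
\item We have not been able to decide whether \eqref{typeI} alone implies smoothness, nor whether $S$ is always empty.
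\end{itemize}

\section{Auxiliary tools}
From now on $u:=v_x$ denotes the slope. It solves
\begin{equation}\label{ueq}
u_t+u_{xxxx}+(u^2)_{xxx}=0 .
\end{equation}
To \emph{rescale} $Q_r(z)$ to $Q$ means to pass to $v(x+ry,t+r^4s)$, whose slope is $ru(x+ry,t+r^4s)$.

\subsection{The linear equation}
\begin{lemma}\label{lem:lin}
(a) If $|a|\le K$ and $p\in L_1(Q)$ solves $p_t+p_{xxxx}+(ap)_{xxx}=0$ in $Q$, then $\|p\|_{L_\infty(Q_{1/2})}\le C_K\|p\|_{L_1(Q)}$.

\noindent (b) If $u$ solves \eqref{ueq} and $|u|\le K/r$ in $Q_r(z)$, then $u$ is smooth in $Q_{r/2}(z)$, and $|\p_x^ku|\le C_{K,k}\,r^{-1-k}$ there for all $k\ge0$.
\end{lemma}
The proof is standard and is given in Appendix \ref{app:lin}.

\subsection{Quoted results}
We use the following consequences of part (ii) of the main theorem of \cite{BOS} and of the Caccioppoli inequality in Section 3 of that paper.

\begin{proposition}[\cite{BOS}]\label{prop:BOS}
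There is $\eps_*>0$ such that every suitable weak solution on $Q_r(z)$ with $I(z,r)\le\eps_*$ satisfies $|u|\le C/r$ in $Q_{r/2}(z)$. Moreover, without any smallness,
\begin{equation}\label{cacc}
\sup_{t-(r/2)^4<s\le t}\ \inf_{c\in\RR}\ \frac1r\int_{B_{r/2}(x)}|v(s)-c|^2+E(z,r/2)\le C\big(I(z,r)^{2/3}+I(z,r)\big).
\end{equation}
\end{proposition}

\begin{remark}\label{rem:reg}
An interior point $z$ of $Q$ is regular if $I(z,r)<\eps_*$ for some $Q_r(z)\subset Q$. Indeed, the inequality persists at $z'=(x,t+\tau)$ for small $\tau>0$, and $Q_{r/2}(z')$ is a neighbourhood of $z$. In particular, $z$ is regular if $u$ is bounded in some backward cylinder $Q_r(z)$, because then $I(z,s)\to0$ as $s\to0$.
\end{remark}

As in \cite{BOS}, we also need Gehring's lemma. See \cite[Proposition 1.3]{GS} for the parabolic version, and \cite{ZG} for doubling metric measure spaces such as $(\RR\times(-\infty,0],d)$.

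\begin{lemma}[Gehring]\label{lem:geh}
Suppose that $f\in L_3(Q)$ and $(\fint_{Q_{r/4}(z)}|f|^4)^{1/4}\le K(\fint_{Q_r(z)}|f|^3)^{1/3}$ for all $Q_r(z)\subset Q$. Then $\|f\|_{L_{4+\delta}(Q_{1/2})}\le C_K\|f\|_{L_3(Q)}$ for some $\delta=\delta(K)\in(0,1)$.
\end{lemma}

\subsection{The mean slope}
Fix an even function $\zeta\in C_0^\infty(-1,1)$, positive on $[-\frac12,\frac12]$, such that $\varphi:=\zeta^4$ has integral $1$. Then $|\varphi'|+|\varphi''|\le C\varphi^{1/2}$. The \emph{mean slope} at $z=(x,t)$ and scale $r$ is
\begin{equation}\label{defb}
b(z,r):=\int u(x+ry,t)\varphi(y)\dd y=-\frac1r\int v(x+ry,t)\varphi'(y)\dd y .
\end{equation}
The last expression is defined for every $t$ and is continuous in $t$. Time-dependent weighted means go back to \cite{GS}, and are applied to $v$ in \cite{BOS}.

\begin{lemma}\label{lem:mean}
Let $v$ be a suitable weak solution on $Q$ with $E(0,1)\le e\le1$. Put $\beta:=b(0,1)$ and $\Lambda:=1+|\beta|$. Let $\psi\in C_0^\infty(-1,1)$ have integral $1$, and let $m_\psi(t):=\int u(t)\psi$. Then
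\begin{equation}\label{mean}
\sup_{-1<t\le0}|m_\psi(t)-\beta|\le C_\psi e^{1/2}\Lambda,\qquad\quad |m_\psi(0)-\beta|\le C_\psi e^{1/2}\Lambda^{1/2},
\end{equation}
where $C_\psi$ depends only on $\|\psi\|_{C^3}$.
\end{lemma}

\begin{proof}
Let $m:=m_\varphi$, so that $m(0)=\beta$, and let $g(t):=\|u_x(t)\|_{L_2(-1,1)}$. Then $|u-m|\le Cg$, and hence $|m_\psi-m|\le C_\psi g$. By \eqref{ueq} and $\int\psi'''=0$,
\[
|m_\psi'|=\Big|\int(u_x+u^2-m^2)\psi'''\Big|\le C_\psi\big((1+|m|)g+g^2\big).
\]
Since $\int_{-1}^0g^2\le1$, Gronwall's inequality in the case $\psi=\varphi$ gives $1+|m|\le C\Lambda$ on $(-1,0]$. Therefore, for $0<\tau\le1$ and $t\in(-\tau,0]$,
\[
|m_\psi(t)-m(0)|\le\frac1\tau\int_{-\tau}^0|m_\psi-m|+\int_{-\tau}^0\big(|m_\psi'|+|m'|\big)
\le C_\psi e^{1/2}\big(\tau^{-1/2}+\Lambda\tau^{1/2}\big).
\]
The choices $\tau=1$ and $\tau=1/\Lambda$ give the two estimates.
\end{proof}

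\section{Caccioppoli inequality for the slope}
The next estimate is the core of Theorem \ref{thm:main}(ii). It shows that if the slope is comparable to a constant and the dissipation is small, then the slope is much closer to its mean, uniformly in the size of that constant.

\begin{proposition}\label{prop:slope}
Let $B\in\RR$, $\Lambda:=1+|B|$ and $0<e\le1$. Suppose that $u$ solves \eqref{ueq} in $Q$ and
\[
|u-B|\le\tfrac12|B|+1\quad\text{in }Q,\qquad \int_Qu_x^2\le e .
\]
Then
\begin{equation}\label{slope}
\int_{-1/4}^{1/4}\big|u(x,0)-b(0,\tfrac12)\big|^2\dd x\le Ce\Lambda,
\qquad\quad \big|u(0,0)-b(0,\tfrac12)\big|\le Ce^{1/3}\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $u$ by $-u(-x,t)$ if necessary, we may assume $B\ge0$. Since $|u|\le2\Lambda$, Lemma \ref{lem:lin}(b) with $r=1/(2\Lambda)$ shows that $u$ is smooth in $Q_{1/2}$ and
\begin{equation}\label{lip}
|u_x|\le C\Lambda^2\quad\text{in }Q_{1/2}.
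\end{equation}
The function $w:=u+2$ satisfies
\[
\Lambda/2\le w\le3\Lambda,\qquad w_t=-w_{xxxx}-(w^2)_{xxx}+4w_{xxx}.
\]
Let $\psi(x):=2\varphi(2x)$ and, for $-1/16<t\le0$, let
\[
m(t):=\int w(t)\psi,\qquad f:=w^2-m^2,\qquad h:=\tfrac13(w+2m)(w-m)^2 .
\]
Then
\begin{equation}\label{hcomp}
\tfrac12\Lambda(w-m)^2\le h\le3\Lambda(w-m)^2 .
\end{equation}
We have $h_t=fw_t-2mm'(w-m)$, and the last term integrates to zero against $\psi$. Hence
\[
\ddt\int h\psi=-\int\psi ff_{xxx}-\int(\psi f)_{xx}w_{xx}-4\int(\psi f)_xw_{xx}.
\]
Now $ff_{xxx}=\frac12(f^2)_{xxx}-\frac32(f_x^2)_x$ and $f_{xx}=2ww_{xx}+2w_x^2$. Integrating by parts, we get
\begin{equation}\label{ham}
\begin{aligned}
\ddt\int h\psi+2\int\psi\,w\,w_{xx}^2
={}&\int\Big(\frac12\psi'''f^2-\frac32\psi'f_x^2\Big)+\frac23\int\psi'w_x^3\\
&-\int\big((2\psi'+4\psi)f_x+(\psi''+4\psi')f\big)w_{xx}.
\end{aligned}
\end{equation}

Let $g(t):=\|u_x(t)\|_{L_2(-1,1)}$. Since $|w-m|\le Cg$, we have $\int_{-1}^1(f^2+f_x^2)\le C\Lambda^2g^2$. Thus the first integral on the right of \eqref{ham} is at most $C\Lambda^2g^2$. The second obeys the same bound, by \eqref{lip}. Since $\psi+|\psi'|+|\psi''|\le C\psi^{1/2}$, the last term is at most
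\[
\Lambda\int\psi\,w_{xx}^2+C\Lambda g^2 ,
\]
and the integral here is absorbed on the left because $2w\ge\Lambda$. Together with \eqref{hcomp}, this gives
\[
\ddt\int h\psi\le C\Lambda^2g^2,\qquad\quad\int h\psi\le C\Lambda g^2 .
\]
Integrate the first inequality over $(s,0)$, use the second at time $s$, and average over $s\in(-1/16,0)$. The result is $\int h(x,0)\psi\dd x\le C\Lambda^2e$. Since $m(0)=b(0,\frac12)+2$, the first estimate in \eqref{slope} follows from \eqref{hcomp}.

That estimate and \eqref{lip} give, on averaging over $(-l,l)$ with $l\le1/4$,
\[
\big|u(0,0)-b(0,\tfrac12)\big|\le C(e\Lambda/l)^{1/2}+C\Lambda^2l .
\]
The choice $l=e^{1/3}/(4\Lambda)$ yields the second estimate.
\end{proof}

\section{Higher integrability}
\subsection{Proof of Theorem \ref{thm:main}(i)}
By Lemma \ref{lem:geh} and the scale invariance of \eqref{typeI}, it is enough to prove
\begin{equation}\label{RH}
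\|u\|_{L_4(Q_{1/4})}\le C_M\|u\|_{L_3(Q)} .
\end{equation}
If $I(0,1)\le\eps_*$, then $|u|\le C$ in $Q_{1/2}$ by Proposition \ref{prop:BOS}. In this case \eqref{RH} follows from Lemma \ref{lem:lin}(a), applied on $Q_{1/2}$ with $a=p=u$.

If $I(0,1)>\eps_*$, it suffices to show that $\int_{Q_{1/4}}u^4\le C_M$. We use Hedberg's pointwise method \cite{Hed}. Let $z\in Q_{1/4}$ and $0<s\le1/4$. A constant may be subtracted from $v$ in \eqref{defb}, so \eqref{cacc} on $Q_{2s}(z)$ gives $|b(z,s)|\le C_M/s$. Let $\mathcal M$ be the Hardy--Littlewood maximal function, in $x$, of $u_x\mathbf 1_{Q_{1/2}}$. For a.e.\ $z\in Q_{1/4}$,
\[
|u(z)|\le|b(z,s)|+\int_{B_s(x)}|u_x(t)|\le\frac{C_M}s+2s\mathcal M(z).
\]
Taking $s=\frac14(1+\mathcal M(z))^{-1/2}$, we obtain $u^4\le C_M(1+\mathcal M^2)$. The maximal theorem and \eqref{cacc} now give
\[
\int_{Q_{1/4}}u^4\le C_M\Big(1+\int_{Q_{1/2}}u_x^2\Big)\le C_M ,
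\]
which proves \eqref{RH}.\qed

\subsection{Proof of Theorem \ref{thm:cauchy}(i)}
Put $A:=\|v_0\|_2^2$. For $\sigma\in(0,1)$ choose $v_0^\sigma\in C_0^\infty(\RR)$ with $\|v_0^\sigma\|_2^2\le A$ and $v_0^\sigma\to v_0$ in $L_2$ as $\sigma\to0$. Consider
\begin{equation}\label{approx}
v_t+v_{xxxx}+(v_x^2)_{xx}=\sigma(v_x^5)_x,\qquad v(0)=v_0^\sigma .
\end{equation}

\begin{lemma}\label{lem:approx}
Problem \eqref{approx} has a global solution $v^\sigma$, smooth in time with values in every $W^k_2(\RR)$, and
\begin{equation}\label{en}
\|v^\sigma(t)\|_2^2+2\int_0^t\big(\|v^\sigma_{xx}\|_2^2+\sigma\|v^\sigma_x\|_6^6\big)\le A .
\end{equation}
Along a sequence $\sigma\to0$ we have $v^\sigma_x\to v_x$ a.e., where $v$ is an energy weak solution with datum $v_0$ that is suitable on every cylinder in $Q_+$.
\end{lemma}

The proof is in Appendix \ref{app:approx}. By Fatou's lemma it suffices to prove \eqref{weak113} for $v^\sigma$, and we drop the superscript. We use a variant, with quadratic growth, of the exponential Lyapunov functionals in \cite{BR09,Win}, followed by a level-set argument in the style of \cite{BG}.

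Let $F$ be smooth with $F(0)=F'(0)=0$, and put $G:=F''$. Multiply \eqref{approx} by $F'(v)$ and integrate. Using $\int\omega(v)u^2u_x=-\frac13\int\omega'(v)u^4$ with $\omega=G+G'$, we find
\begin{equation}\label{entropy}
\begin{aligned}
-\ddt\int F(v)&=\int\big(G(v)u_x+G'(v)u^2\big)(u_x+u^2)+\sigma\int G(v)u^6\\
&=\int G(v)\big(u_x^2+\sigma u^6\big)+\frac13\int(2G'-G'')(v)\,u^4 .
\end{aligned}
\end{equation}
For $k\ge1$ take $G(s)=(1+\exp(-s/k))^{-1}$. Then $0<G<1$, $|G''|\le G'$ and $0\le F(s)\le s^2/2$. Also $G'\ge1/(6k)$ on $[-k,k]$. So \eqref{entropy} gives
\begin{equation}\label{level}
\int_{Q_+\cap\{|v|\le k\}}u^4\le9kA\qquad\text{for }k\ge1 .
\end{equation}

Fix $t$ and let $n:=|\{x:|v(x,t)|>k/2\}|$, so that $n\le4A/k^2$. Suppose that $\sup_x|v(x,t)|>k$. Since $v(t)$ is continuous and vanishes at infinity,
\[
\frac k2\le\int_{\{k/2<|v|<k\}}|u|\dd x\le n^{3/4}\Big(\int_{\{|v|\le k\}}u^4\dd x\Big)^{1/4}.
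\]
Raising this to the fourth power and multiplying by $n$, we obtain
\[
|\{x:|v(x,t)|>k\}|\le n\le CA^4k^{-12}\int_{\{|v|\le k\}}u^4\dd x .
\]
At all other times the left-hand side is zero. Integrating in $t$ and using \eqref{level}, we get $|\{|v|>k\}|\le CA^5k^{-11}$. One more use of \eqref{level} gives
\[
|\{|u|>\lambda\}|\le CA^5k^{-11}+9kA\lambda^{-4}.
\]
If $\lambda A\ge1$, the choice $k=(\lambda A)^{1/3}$ yields \eqref{weak113}. If $\lambda A<1$, we use \eqref{en} and the Gagliardo--Nirenberg inequality $\|u\|_{10/3}\le C\|v\|_2^{2/5}\|v_{xx}\|_2^{3/5}$ instead. They give
\[
|\{|u|>\lambda\}|\le CA^{5/3}\lambda^{-10/3}\le CA^{4/3}\lambda^{-11/3}.
\]
This proves \eqref{weak113}. The last assertion of part (i) follows by interpolation with $L_{10/3}$.\qed

\subsection{Proof of Theorem \ref{thm:cauchy}(ii)}
Let $v_0(x):=x^{-1/2}|\log x|^{-1}$ on $(0,\frac12)$ and $v_0:=0$ elsewhere. Then $v_0\in L_2(\RR)$. Let $v$ be any energy weak solution with this datum, and let $p>11/3$. For small $r$ put
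\[
\tilde u(y,s):=ru(2r+ry,r^4s),\qquad a(s):=\int\tilde u(s)\varphi=-\int v(2r+ry,r^4s)\varphi'(y)\dd y ,
\]
and $H:=|a(0)|$. As $r\to0$,
\[
H/v_0(r)\to\frac12\int(2+y)^{-3/2}\varphi(y)\dd y>0 .
\]
In particular, $H\ge1$ for small $r$. By \eqref{ueq}, $a'=\int(\tilde u^2\varphi'''-\tilde u\varphi'''')$. Define $X$ by $X^p:=H\int_0^{1/H}\!\int_{-1}^1|\tilde u|^p$. H\"older's inequality gives
\[
H\le H\int_0^{1/H}|a|+\int_0^{1/H}|a'|\le C\big(X+X^2/H\big),
\]
and so $X\ge H/C$. Consequently
\[
\int_0^{r^4/H}\!\!\int_r^{3r}|u|^p=r^{5-p}\,\frac{X^p}H\ge C_p^{-1}\,r^{(11-3p)/2}|\log r|^{1-p}.
\]
The right-hand side tends to infinity as $r\to0$.\qed

\section{$\eps$-regularity}
The hypothesis \eqref{small} is not inherited by smaller cylinders. It is inherited, however, by cylinders that lie close, relative to their size, to the boundary of a well-chosen rectangle. In Section \ref{sec:drift} we follow the mean slope along chains of such cylinders. In Section \ref{sec:concl} we combine this with Proposition \ref{prop:slope} in a continuity argument.

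\subsection{Drift of the mean slope}\label{sec:drift}
\begin{lemma}\label{lem:drift}
There is $e_0\in(0,1]$ with the following property. Let $v$ be a suitable weak solution on $Q$, let $Q_R(z)\subset Q$, $r_j:=2^{-j}R$ and $0<e\le e_0$.

\noindent (a) If $E(z,r_j)\le e$ for $0\le j<k$, then
\[
|b(z,r_k)-b(z,R)|\le Ce^{1/2}\big(|b(z,R)|+1/r_k\big).
\]
(b) If $E(z,r_j)\le e$ for all $j\ge0$ and $z$ is an interior point of $Q$, then $z$ is regular.
\end{lemma}

Part (b) is a local form of the all-scales criterion of \cite{OR}. We include its short proof.

\begin{proof}
(a) Write $b_j:=b(z,r_j)$ and $L:=|b_0|+1/r_k$. Rescale $Q_{r_j}(z)$ to $Q$ and apply the second estimate in \eqref{mean} with $\psi(y)=2\varphi(2y)$. This gives
\[
|b_{j+1}-b_j|\le Ce^{1/2}r_j^{-1/2}\big(r_j^{-1}+|b_j|\big)^{1/2}\qquad\text{for }j<k .
\]
If $j<k$ and $|b_i|\le2L$ for all $i\le j$, it follows that
\[
|b_{j+1}-b_0|\le Ce^{1/2}L^{1/2}\sum_{i\le j}r_i^{-1/2}\le Ce^{1/2}(L/r_k)^{1/2}\le Ce^{1/2}L .
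\]
For small $e_0$ this implies $|b_{j+1}|\le2L$, and (a) follows by induction.

(b) By (a), $r_k|b_k|\le Ce^{1/2}$ for all large $k$. For such $k$, rescale $Q_{r_k}(z)$ to $Q$, and denote the resulting solution and slope by $\tilde v$ and $\tilde u$. The first estimate in \eqref{mean} gives $\sup_t|\int\tilde u(t)\varphi|\le Ce^{1/2}$. Hence
\[
\int_{-1}^0\|\tilde u\|^2_{W^1_2(-1,1)}\le Ce .
\]
The Gagliardo--Nirenberg and Poincar\'e inequalities on $(-1,1)$ yield
\[
\|\tilde u\|_3^3\le C\Big\|\tilde v-\fint_{-1}^1\tilde v\Big\|_2^{5/4}\|\tilde u\|_{W^1_2}^{7/4}.
\]
We integrate this in time and bound the first factor by \eqref{cacc} on $Q_{r_{k-1}}(z)$. Thus
\[
I(z,r_k)\le Ce^{7/8}\big(1+I(z,r_{k-1})\big)\qquad\text{for all large }k .
\]
If $e_0$ is small, iteration gives $\limsup_kI(z,r_k)\le2Ce^{7/8}<\eps_*$, and Remark \ref{rem:reg} applies.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:main}(ii)}\label{sec:concl}
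Let $\beta:=b(0,1)$, and let $\mu$ be the measure with density $u_x^2\mathbf 1_Q$. Its mass is at most $\eps$.

\medskip\noindent\emph{Step 1. Choice of a rectangle.}
Apply the weak-type maximal inequality to the two marginals of $\mu$. It provides $x_-\in(-\frac34,-\frac58)$, $x_+\in(\frac58,\frac34)$ and $t_0\in(-\frac12,-\frac14)$ such that
\[
\mu\big(B_s(x_\pm)\times\RR\big)\le C\eps s,\qquad\mu\big(\RR\times B_s(t_0)\big)\le C\eps s\qquad\text{for all }s>0 .
\]
Let
\[
\Omega:=[x_-,x_+]\times[t_0,0),\qquad\rho(z):=\min\big\{x-x_-,\ x_+-x,\ (t-t_0)^{1/4}\big\}.
\]
For $z\in\Omega$ we have $\rho(z)<1$ and $Q_{1/4}(z)\subset Q$. If $r\ge\rho(z)/8$, then $Q_r(z)$ lies in one of the sets $B_{9r}(x_\pm)\times\RR$ and $\RR\times B_{(9r)^4}(t_0)$. Therefore
\begin{equation}\label{chain}
E(z,r)\le C\eps\qquad\text{whenever }z\in\Omega,\quad0<r\le\tfrac14,\quad r\ge\rho(z)/8 .
\end{equation}
We take $\eps_0$ so small that $C\eps_0\le e_0$. By Lemma \ref{lem:drift}(b), every point of $\Omega$ with $\rho=0$ is regular.

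\medskip\noindent\emph{Step 2. The mean slopes stay near $\beta$.}
Let $z\in\Omega$ with $\rho(z)>0$, and let $r=r(z)$ be the power of $2$ in $[\rho(z)/8,\rho(z)/4)$. Then $Q_r(z)\subset\Omega$, and $\rho\ge r$ on $Q_r(z)$. The first estimate in \eqref{mean}, with $\psi(y)=4\varphi(4(y-x))$, gives
\[
|b(z,\tfrac14)-\beta|\le C\eps^{1/2}(1+|\beta|).
\]
In view of \eqref{chain}, Lemma \ref{lem:drift}(a) applies with $R=1/4$ and $r_k=r/2$. Hence
\begin{equation}\label{bclose}
|b(z,r/2)-\beta|\le C\eps^{1/2}\big(|\beta|+1/r\big).
\end{equation}

\medskip\noindent\emph{Step 3. Continuity in time.}
On the regular points of $\Omega$ define the continuous function
\[
\Theta:=\frac{\rho\,|u-\beta|}{1+\rho|\beta|}.
\]
Let $T$ be the supremum of those $\tau\in[t_0,0)$ for which $[x_-,x_+]\times[t_0,\tau]$ consists of regular points and $\Theta\le\frac12$ on this set. The regular set is open, and it contains the compact segment $[x_-,x_+]\times\{t_0\}$, on which $\Theta=0$. So $T>t_0$.

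Let $z\in\Omega$ with $t<T$ and $\rho(z)>0$, and let $r=r(z)$. On $Q_r(z)$ we have $\Theta\le\frac12$ and $\rho\ge r$, so
\[
|ru-r\beta|\le\tfrac12|r\beta|+\tfrac12 .
\]
Rescale $Q_r(z)$ to $Q$. By \eqref{chain}, Proposition \ref{prop:slope} applies with $B=r\beta$ and $e=C\eps$. It gives
\[
|u(z)-b(z,r/2)|\le C\eps^{1/3}\big(|\beta|+1/r\big).
\]
Adding \eqref{bclose} and recalling that $r\ge\rho(z)/8$, we conclude that
\begin{equation}\label{improved}
\Theta\le C\eps^{1/3}\le\tfrac14\qquad\text{on }\Omega\cap\{t<T\},
\end{equation}
provided that the absolute constant $\eps_0$ is small enough.

Suppose that $T<0$. For $x_-<x<x_+$, \eqref{improved} bounds $u$ in a backward cylinder at $(x,T)$, so this point is regular by Remark \ref{rem:reg}. The points $(x_\pm,T)$ are regular by Step 1. By compactness, continuity and \eqref{improved}, both conditions defining $T$ then hold for some $\tau>T$, a contradiction. Hence $T=0$.

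Since $\rho\ge1/16$ on $Q_{9/16}\cap\{t<0\}$, \eqref{improved} gives $|u-\beta|\le C\eps^{1/3}(1+|\beta|)$ on that set. Lemma \ref{lem:lin}(b), applied on cylinders of radius $\frac1{16}(1+|\beta|)^{-1}$, now yields smoothness in $Q_{1/2}$ and \eqref{concl}.\qed

\subsection{Proof of Corollary \ref{cor:box}}
Let $r$ be so small that $Q_r(z)\subset Q$ for all $z\in K$. Let $z_1,\dots,z_n$ be a maximal family in $S\cap K$ with mutual distances at least $2r$. Then $\mathcal N(S\cap K,2r)\le n$, and the cylinders $Q_r(z_i)$ are disjoint. Denote their union by $V_r$. By Theorem \ref{thm:main}(ii) and Remark \ref{rem:reg}, $E(z_i,r)>\eps_0$ for each $i$. Hence
\[
\eps_0\,n\,r\le\int_{V_r}v_{xx}^2 .
\]
In particular $nr$ is bounded, so $|V_r|=2nr^5\to0$. The integral on the right therefore tends to zero, and so does $nr$. For $r\le1$ a biparabolic ball of radius $r$ has Euclidean diameter at most $Cr$, so the Euclidean bound follows too.

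Now assume \eqref{typeI}. By Theorem \ref{thm:main}(i) and rescaling, $u\in L_{4+\delta}$ in a neighbourhood of $K$. Since $I(z_i,r)\ge\eps_*$, H\"older's inequality gives $\int_{Q_r(z_i)}|u|^{4+\delta}\ge r^{1-\delta}/C$. Thus $nr^{1-\delta}$ is bounded.\qed

\section{Self-similar solutions}
This section contains the proof of Theorem \ref{thm:ss}. Since $v_{xx}\in L_2(Q)$, we have $U\in W^1_{2,\mathrm{loc}}(\RR)$. So $u$ is locally bounded for $t<0$, and $U$ is smooth by Lemma \ref{lem:lin}(b). Put $W:=U'+U^2$. Equation \eqref{ueq} becomes $W'''+(yU)'=0$, that is,
\begin{equation}\label{ode}
W''=c-yU\qquad\text{on }\RR
\end{equation}
for some $c\in\RR$.

\subsection{Decay of the profile}
For small $r$ the interval $(\frac14,\frac34)$ contains at least $1/(8r)$ disjoint intervals of length $2r$. The centre $x_*$ of one of them satisfies
\[
E\big((x_*,0),r\big)\le8\int_{-r^4}^0\int_{-1}^1v_{xx}^2 ,
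\]
which is less than $\eps_0$ if $r$ is small. By Theorem \ref{thm:main}(ii), each $\p_x^ku(x_*,t)=\ell^{-1-k}U^{(k)}(x_*/\ell)$ stays bounded as $t\to0$. The same argument works on $(-\frac34,-\frac14)$. Hence, as $|y|\to\infty$,
\begin{equation}\label{decay}
U^{(k)}=O(|y|^{-1-k}),\qquad W^{(k)}=O(|y|^{-2-k}),\qquad U=c/y+O(|y|^{-5}),
\end{equation}
where the last relation comes from \eqref{ode}. These bounds justify the integrations by parts below. All integrals are over $\RR$.

\subsection{Pohozaev identities}
Suppose that $U\not\equiv0$, and set
\[
N:=\int U^2=\int W>0,\qquad P:=\int(W')^2,\qquad D:=\int y^2(U')^2,\qquad J:=\int yU^3 .
\]
Multiplying \eqref{ode} by $W$ and by $yW'$ gives, respectively,
\[
-P=\Big(c+\frac12\Big)N-J,\qquad\quad-\frac12P=-(c+1)N+D+\frac43J .
\]
Eliminating $J$, we obtain
\begin{equation}\label{poh}
\frac{11}2P+3D=(1-c)N .
\end{equation}

Next, \eqref{ode} gives $N=2\int U'W''$ and $\int(W''')^2=\int(yU'+U)^2=D$. Moreover,
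\[
\int(U')^2=\int U'W=-\int UW'\le(NP)^{1/2},\qquad\int(W'')^2=-\int W'W'''\le(PD)^{1/2}.
\]
By the Cauchy--Schwarz inequality, $N^2\le4(NP)^{1/2}(PD)^{1/2}$, that is, $N^3\le16P^2D$. The inequality of arithmetic and geometric means now yields
\[
\frac{11}4P+\frac{11}4P+3D\ge3\Big(\frac{363}{16}P^2D\Big)^{1/3}\ge3\Big(\frac{363}{256}\Big)^{1/3}N>3N .
\]
Comparing with \eqref{poh}, we find $c<-2$.

Finally, let $w(y):=\exp\int_0^yU$. Then $w'=Uw$ and $w''=Ww$, and $w=O(|y|^c)$ by \eqref{decay}. Multiplying \eqref{ode} by $w$, we get
\[
0\le\int wW^2=\int w''W=\int wW''=\int(cw-yw')=(c+1)\int w<0 .
\]
This contradiction proves Theorem \ref{thm:ss}.\qed

\section{Appendices}
\subsection{Proof of Lemma \ref{lem:approx}}\label{app:approx}
For $k\ge2$ the maps $v\mapsto v_x^2$ and $v\mapsto v_x^5$ are locally Lipschitz from $W_2^k(\RR)$ to $W_2^{k-1}(\RR)$. For $j\le2$ and $t\le1$, the operator $\p_x^j\exp(-t\p_x^4)$ maps $W_2^{k-1}$ to $W_2^k$ with norm at most $Ct^{-3/4}$. Duhamel's formula and the contraction principle thus give a local solution of \eqref{approx}. By the usual product estimates it remains in every $W_2^k$, and can be continued, as long as its $W^2_2$ norm is bounded.

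Testing \eqref{approx} with $v$ gives \eqref{en}. Testing with $-v_{xx}$ and using Young's inequality gives
\[
\ddt\|u\|_2^2+\|u_{xx}\|_2^2\le\int(4u^2-10\sigma u^4)u_x^2\le\sigma^{-1}\|u_x\|_2^2 .
\]
The right-hand side is integrable in time, by \eqref{en}. Since $\|u\|_\infty^8\le C\|u\|_2^6\|u_{xx}\|_2^2$, so is $\|u\|_\infty^8$. Finally, we test with $v_{xxxx}$ and use
\[
\|(u^2)_{xx}\|_2\le C\|u\|_\infty\|u_{xx}\|_2\le C\|u\|_\infty\|u_x\|_2^{1/2}\|u_{xxx}\|_2^{1/2}.
\]
This gives
\[
\ddt\|u_x\|_2^2\le C\big(\|u\|_\infty^4+\|u\|_\infty^8\big)\|u_x\|_2^2 .
\]
By Gronwall's inequality the $W^2_2$ norm stays bounded on bounded time intervals, so the solution is global.

By \eqref{en} and interpolation, $v^\sigma$ is bounded in $L_{10}(Q_+)$ and $u^\sigma:=v_x^\sigma$ is bounded in $L_{10/3}(Q_+)$. Also
\begin{equation}\label{vanish}
\|\sigma(u^\sigma)^5\|_{L_{6/5}(Q_+)}\le\sigma^{1/6}A^{5/6}\to0 .
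\end{equation}
Hence $v_t^\sigma$ is bounded in $L_{6/5}(0,R;W^{-2}_{6/5}(-R,R))$ for every $R$. The Aubin--Lions lemma gives a sequence $\sigma\to0$ along which $v^\sigma\to v$ and $u^\sigma\to v_x$ a.e.\ and in $L_2$ on bounded subsets of $Q_+$. By the bounds above, both also converge in $L_3$ on such sets. We may further assume that $v^\sigma_{xx}\rightharpoonup v_{xx}$ in $L_2(Q_+)$, and that $v^\sigma(t)\to v(t)$ in $L_{2,\mathrm{loc}}$ for a.e.\ $t$. The weak formulation and the energy inequality then pass to the limit.

Each $v^\sigma$ satisfies \eqref{LEI} as an equality, with the additional terms
\[
-\sigma\iint(u^\sigma)^6\phi-\sigma\iint(u^\sigma)^5v^\sigma\phi_x
\]
on the right. The first is nonpositive, and the second tends to zero by \eqref{vanish} and the $L_{10}$ bound. Strong convergence in $L_3$ and weak lower semicontinuity now give \eqref{LEI} for $v$.\qed

\subsection{Proof of Lemma \ref{lem:lin}}\label{app:lin}
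Let $\Gamma(x,t)=t^{-1/4}\Gamma_1(xt^{-1/4})$ be the biharmonic heat kernel; $\Gamma_1$ is a Schwartz function. Let $\eta$ be a smooth cut-off function that vanishes near the parabolic boundary of $Q$. In the setting of (a),
\[
(\p_t+\p_x^4)(\eta p)=\sum_{j=0}^3\p_x^jf_j,\qquad f_j=\eta_jp+\tilde\eta_j\,ap ,
\]
with smooth $\eta_j,\tilde\eta_j$ supported in $\operatorname{supp}\eta$. Hence
\begin{equation}\label{duh}
(\eta p)(t)=\sum_{j=0}^3\int_{-1}^t\p_x^j\Gamma(t-s)*f_j(s)\dd s .
\end{equation}
For $j\le3$ the kernel $\p_x^j\Gamma$ belongs to $L_{6/5}(\RR\times(0,1))$. By Young's convolution inequality, \eqref{duh} turns an $L_q$ bound for $p$ into an $L_{\tilde q}$ bound on a smaller cylinder, where $1/\tilde q=1/q-1/6$. Six such steps prove (a).

For (b), rescale $Q_r(z)$ to $Q$ and take $a=p=u$. Let $\mathcal C^\alpha$ denote the H\"older--Zygmund spaces on $\RR$. They are algebras for $\alpha>0$, and $L_\infty\subset\mathcal C^0$. For $j\le3$ and $t\le1$, convolution with $\p_x^j\Gamma(t)$ maps $\mathcal C^\alpha$ to $\mathcal C^{\alpha+1/2}$ with norm at most $C_\alpha t^{-7/8}$, which is integrable in $t$. So each use of \eqref{duh} gains half a derivative in $x$, uniformly in time, on a slightly smaller cylinder. Induction bounds all the derivatives $\p_x^ku$ on $Q_{1/2}$, and the time derivatives are then given by \eqref{ueq}.\qed

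\end{document}
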